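\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\wL}{\widetilde{\Lambda}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Heis}{Heis}
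\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}

\title[Brauer groups of moduli over an arbitrary base]{Brauer groups of moduli of principal bundles on a curve over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Brauer group of the moduli stack of $G$--bundles on a smooth projective curve, over any base scheme and for any reductive group scheme $G$ on the curve. Torsion at the residue characteristics is included. For $\PGL(r)$--bundles in genus $g\geq 1$ over an algebraically closed field, the answer is the flat cohomology group $H^2(J,\mu_r)$ of the Jacobian. It is infinite exactly when the characteristic $p$ divides $r$ and the $p$--rank is at most $g-2$. For $g\geq 2$, with one exception, the stable locus and the smooth locus of its coarse moduli space have this same Brauer group.
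\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected scheme, and let $c:X\to S$ be a smooth projective curve with geometrically connected fibers of genus $g$. Let $J$ be its Jacobian. For a reductive group scheme $G$ over $X$, let $\Bun_G$ be the $S$--stack of principal $G$--bundles. All cohomology is fppf cohomology, and $\Br$ denotes the torsion subgroup of $H^2(-,\G_m)$. We compute $\Br(\Bun_G)$, without assuming that any integer is invertible on $S$.

Take first $G=\PGL(r)$, with $r\geq2$. The components $\Bun^d_{\PGL(r)}$ are indexed by the degree $d\in\Z/r$. For $g\geq 2$, let $\sN(r)_d$ be the open substack of stable bundles. Section \ref{sec2} contains the proof of the following comparison.

\begin{prop}\label{prop:open}
Let $g\geq 2$.
\begin{enumerate}
\item[(i)] If $S$ is regular and $(g,r,d)\neq(2,2,0)$, then $\Br(\sN(r)_d)=\Br(\Bun^d_{\PGL(r)})$.
\item[(ii)] Over any field, $\Br(\sN(r)_d)$ is the Brauer group of the smooth locus of the coarse moduli space of $\sN(r)_d$.
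\end{enumerate}
\end{prop}

Over an algebraically closed field $k$ of characteristic zero, and for $(g,r)\neq(2,2)$, Biswas and Hogadi \cite{BHg} proved (ii) and obtained an exact sequence
\begin{equation}\label{BH}
0\longrightarrow H^2(J[r],k^*)/\langle\nu\rangle\longrightarrow \Br(\sN(r)_d)\longrightarrow \Z/\delta\longrightarrow 0,
\end{equation}
where $\nu$ has order $\delta=\gcd(r,d)$. Biswas and Holla \cite{BHl} treated all semisimple groups over $\mathbb C$, for $g\geq3$, using the topology of loop groups. For vector bundles with fixed determinant see \cite{BBGN}, \cite{BS}.

For a finite flat commutative group scheme $\Gamma$ over $S$, let $\Heis(\Gamma)$ be the group of central extensions of $\Gamma$ by $\G_m$. The following theorem is proved in Section \ref{sec7}.

\begin{theorem}\label{thm:pgl}
Suppose that $X\to S$ has a section $x$.
\begin{enumerate}
\item[(i)] There is a class $\theta\in\Heis(J[r])$, whose commutator is the Weil pairing up to sign, such that
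$$
\Br(\Bun^d_{\PGL(r)})\,=\,\Br(S)\,\oplus\,\frac{\Z/r\,\oplus\,\Heis(J[r])}{\Z\cdot(d,\theta)}\,.
$$
The group $\Z/r$ is generated by the class of the universal projective bundle restricted to $x$.
\item[(ii)] If $S=\Spec k$ with $k$ algebraically closed, and $g\geq1$, then
$$
\Br(\Bun^d_{\PGL(r)})\,\cong\, H^2(J,\mu_r).
$$
\item[(iii)] In (ii), let $k$ have characteristic $p$, let $p^m>1$ be the exact power of $p$ dividing $r$, and let $\sigma$ be the $p$--rank of $X$. If $\sigma\geq g-1$, the $p$--primary part of the Brauer group is $(\Z/p^m)^{\sigma^2+g-\sigma}$. If $\sigma\leq g-2$, it contains the additive group of $k$.
\end{enumerate}
\end{theorem}

Part (i) gives \eqref{BH}, with $\nu=(r/\delta)\theta$, and it also determines the extension. The case $(g,r,d)=(2,2,0)$ is a true exception to Proposition \ref{prop:open}(i). We settle it in characteristic zero only (Proposition \ref{prop:22}).

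Now let $G$ be any reductive group scheme over $X$, with center $Z$. Let $H$ be the simply connected cover of its derived group, and let $\mu$ be the center of $H$. Let $\sA_G$ be the commutative group $2$--stack over $S$ of $\mu$--gerbes on $X$ with a trivialization of the induced $Z$--gerbe. It depends only on the homomorphism $\mu\to Z$, and there is an abelianization morphism $\Bun_G\to\sA_G$, as in \cite{Bo}. Let $\Delta\to X$ be the finite \'etale scheme of simple factors of $H$, and let $Q$ be the direct image on $S$ of the constant sheaf $\Z$ on $\Delta$. The next theorem, proved in Section \ref{sec5}, needs no section of $X$.

\begin{theorem}\label{thm:main}
Abelianization gives an exact sequence
$$
H^0(\sA_G,Q)\stackrel{\partial}{\longrightarrow}\Br(\sA_G)\longrightarrow\Br(\Bun_G)\longrightarrow0 .
$$
In particular, $\Br(\Bun_G)=\Br(S)$ if $G$ is semisimple and simply connected.
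\end{theorem}

Suppose that $G$ is split and that $X$ has a section $x$. Then $\partial$ can be written down. Let $\wL$, $\Lambda$ and $\Lambda_\ad$ be the coroot, cocharacter and coweight lattices. Put
$$
\pi=\ker(H\to G),\qquad \sJ_G=[\Lambda\otimes J\,/\,\wL\otimes J],\qquad
\Gamma_\ad=\ker(\wL\otimes J\to\Lambda_\ad\otimes J).
$$
If $\pi_1(G)=\Lambda/\wL\cong\Z^a\oplus\bigoplus\Z/n_i$, then $\sJ_G\cong J^a\times\prod BJ[n_i]$.

We identify $Q$ with the group of Weyl invariant integral quadratic forms $q$ on $\wL$, by evaluating $q$ on a short coroot of each factor. Let $b_q$ be the polar form of $q$. If $\lambda\in\Lambda_\ad$ is the image of a lift of $d\in\pi_1(G)$, then $b_q(\lambda,-)$ is a weight of $H$. Its restriction $\chi_{q,d}$ to $\mu$ depends only on $q$ and $d$. Write $q=\sum_{i\leq j}q_{ij}y_iy_j$ in a basis of $\wL$, and define a line bundle on $\wL\otimes J$ by
$$
M_q=\bigotimes_{i\leq j}\langle F_i,F_j\rangle^{-q_{ij}} .
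$$
Here the $F_i$ are the Poincar\'e bundles rigidified along $x$, and $\langle\,,\rangle$ is the Deligne pairing. The class of $M_q$ is invariant under $\Gamma_\ad$, so its theta group gives a Brauer class on $B\Gamma_\ad=\sJ_{G_\ad}$. Let $\theta_q\in\Br(\sJ_G)$ be the pullback of this class. A hat denotes the character group.

\begin{theorem}\label{thm:split}
For $d\in\pi_1(G)$, the component $\Bun_G^d$ and its rigidification $\Bun^d_G/BZ$ along the center satisfy
$$
\Br(\Bun^d_G)=\frac{\widehat\pi\oplus\Br(\sJ_G)}{\{(\chi_{q,d}|_\pi,\theta_q)\}_{q\in Q}}\,,\qquad
\Br(\Bun^d_G/BZ)=\frac{\widehat\mu\oplus\Br(\sJ_G)}{\{(\chi_{q,d},\theta_q)\}_{q\in Q}}\,.
$$
Over an algebraically closed field, and for $g\geq4$, the second group is the Brauer group of the moduli space of regularly stable $G$--bundles of type $d$.
\end{theorem}

This is proved in Section \ref{sec6}. It yields a finiteness criterion for all semisimple groups (Corollary \ref{cor:fin}).

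The main step is the simply connected case. Following Gaitsgory \cite{Ga} and Gaitsgory--Lurie \cite{GL}, we add a generic trivialization to a bundle, and show that the space of rational sections of $H$ contributes nothing. Their cohomology theories are $\A^1$--invariant, while the Brauer group in characteristic $p$ is not. We therefore contract this space along $\PP^1$ (Lemma \ref{lem:contract}). Line bundles appear as a tool; for Picard groups see \cite{BLS}, \cite{Fa}, \cite{BHf1}, \cite{He}. Infinite $p$--torsion is a known feature of Brauer groups of abelian varieties; see \cite{GSY} for its structure.

Stacks are fppf sheaves of higher groupoids, colimits are homotopy colimits, and ``locally'' means fppf locally. Direct images are taken on big sites, so they commute with base change.

\section{Automorphisms of stable projective bundles}\label{sec2}

\begin{lemma}\label{lem:purity}
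Let $\sX$ be an algebraic stack smooth over a regular scheme. Removing a closed substack of codimension at least two does not change $H^2(\sX,\G_m)$.
\end{lemma}

\begin{proof}
For regular schemes, such a removal does not change $H^i(-,\G_m)$ for $i\leq2$; the case $i=2$ is the purity theorem of \cite{Ce}. The descent spectral sequence of an atlas carries this statement to algebraic spaces, and then to stacks.
\end{proof}

\begin{lemma}\label{lem:aut}
Let $g\geq2$ and $S=\Spec k$, with $k$ algebraically closed. The locus in $\sN(r)_d$ where the automorphism group scheme is nontrivial has codimension at least two.
\end{lemma}

\begin{proof}
Lift $d$ to an integer. Then $\sN(r)_d=[M/J]$, where $M$ is the moduli space of stable vector bundles of rank $r$ and degree $d$; its dimension is $r^2(g-1)+1$. A nontrivial stabilizer contains a subgroup scheme $K\subset J[r]$ of prime order $\ell$. We bound the dimension of the fixed locus $M^K$.

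The inclusion $K\subset J$ defines a nontrivial torsor $\gamma:Y\to X$ under the Cartier dual $K^D$. The algebra $\gamma_*\sO_Y$ is dual to the direct image of the Poincar\'e bundle from $K\times X$, so it has degree zero. Since $X$ is normal, the torsor is generically nontrivial. Thus $Y$ is an integral curve, with $p_a(Y)-1=\ell(g-1)$. It lies on a smooth surface, because $K^D$ embeds in $\G_m$ or $\G_a$.

Let $E\in M^K$. The isomorphisms between $E$ and its twists by points of $K$ form a central extension of $K$ by $\G_m$. This extension splits, as $K$ has prime order \cite[\S23, Lemma 1]{Mu}. A splitting makes $E$ a $\gamma_*\sO_Y$--module. Hence $E=\gamma_*F$, where $F$ is simple and torsionfree of rank $m=r/\ell$. These sheaves $F$ form a bounded family.

For a line bundle $L$ on $Y$ of large degree, every such $F$ embeds in $L^{\oplus m}$ with a fixed finite colength $n$. The Quot scheme of length $n$ quotients of $L^{\oplus m}$ has dimension at most $mn$. This is standard for quotients supported in the smooth locus. A quotient of length $n'$ supported at a given singular point is described by two commuting nilpotent matrices and $m$ generating vectors, modulo a free action of ${\rm GL}(n')$. There are finitely many nilpotent orbits, so the pairs of matrices depend on at most $n'^2$ parameters. This gives the bound $mn'$.

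By Riemann--Roch and duality, $\dim\Hom(F,L^{\oplus m})=mn-m^2(p_a(Y)-1)$. Since $F$ is simple, we obtain
$$
\dim M^K\leq m^2(p_a(Y)-1)+1=r^2(g-1)/\ell+1 .
$$
So $M^K$ has codimension at least $r^2(g-1)/2$.

There are finitely many $K$, apart from those isomorphic to $\alpha_p$. The latter are parametrized by $\PP^{a-1}$, where $a\leq g$ is the dimension of the space of exact regular differentials. The codimension in question is therefore at least $(r^2/2-1)(g-1)$, which suffices unless $g=r=2$. If $g=p=2$, the exact differentials form a line bundle of degree one on the Frobenius twist of $X$, so $a\leq1$. Thus for $g=r=2$ there are finitely many $K$, and the codimension is at least two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
On a geometric fiber, the vector bundles having a subbundle of rank $r_1$ and degree $d_1$, with quotient of rank $r_2$ and degree $d_2$, have codimension at least
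$$
r_1r_2(g-1)+r_2d_1-r_1d_2 .
$$
This follows by computing the dimension of the stack of extensions. If $d_1/r_1\geq d_2/r_2$, the number is at least two unless $(g,r,d)=(2,2,0)$. So (i) follows from Lemma \ref{lem:purity}.

The locus with trivial automorphism group scheme is open both in $\sN(r)_d$ and in the smooth locus of the coarse space. Lemmas \ref{lem:aut} and \ref{lem:purity} now give (ii).
\end{proof}

\section{Gerbes on affine Grassmannians}\label{sec3}

In this section and the next, a \emph{class} is an element of $H^1(-,\G_m)$ or of $H^2(-,\mu_n)$, for some $n\geq1$. On $\PP^1$ over an algebraically closed field, a class is determined by its degree in $\Z$ or $\Z/n$.

Call a morphism $f:\sX\to\sY$ \emph{acyclic} if $f_*\G_m=\G_m$ and $R^1f_*\mu_n=0$ for all $n$. Equivalently, after every base change, $f^*$ is fully faithful on the groupoid of line bundles and on the $2$--groupoid of $\mu_n$--gerbes. For such $f$, the Leray spectral sequence shows that $f^*$ is injective on classes, and that a class comes from $\sY$ if it vanishes locally on $\sY$.

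\begin{lemma}\label{lem:colim}
Let $f:\sX\to\sY$ be the colimit of a diagram of acyclic morphisms $\sX_i\to\sY_i$. Then $f$ is acyclic. A class on $\sX$ comes from $\sY$ if its restriction to each $\sX_i$ comes from $\sY_i$.
\end{lemma}

\begin{proof}
Colimits commute with base change, and taking line bundles or gerbes turns them into limits. A limit of fully faithful functors is fully faithful, and its essential image is determined termwise.
\end{proof}

We will use \cite[Theorem 1.3]{HR}: for a proper flat finitely presented morphism $Y\to U$, the sections of a finitely presented algebraic stack over $Y$ with affine stabilizers form an algebraic stack, locally of finite presentation over $U$.

\begin{lemma}\label{lem:rigid}
Consider a flat projective morphism of noetherian schemes with a section, whose geometric fibers are integral, have torsionfree Picard group, and satisfy $H^1(\sO)=H^2(\sO)=0$. Let $f:Y\to U$ be any base change of it. Then $f$ is acyclic. For a class $\xi$ on $Y$, the set of points of $U$ over which $\xi$ vanishes on the geometric fiber is open, and over this set $\xi$ comes from the base.
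\end{lemma}

\begin{proof}
By a limit argument we may take $U$ noetherian. We have $f_*\sO=\sO$ universally. Subtracting a class from $U$, we represent $\xi$ by an object trivialized along the section. Let $I$ be the algebraic stack over $U$ of trivializations extending the given one.

Let $A'\to A$ be a surjection of Artin local rings over $U$, with residue field $\kappa$ and kernel of length one. Write $\widetilde{R\Gamma}$ for cohomology relative to the section. The fiber of
$$
\widetilde{R\Gamma}(Y_{A'},\G_m)\longrightarrow\widetilde{R\Gamma}(Y_A,\G_m)
$$
is $\widetilde{R\Gamma}(Y_\kappa,\sO)$, which lies in degrees $\geq3$. By the Kummer sequence, the corresponding fiber for $\mu_n$ also lies in degrees $\geq 3$. Hence $I\to U$ is \'etale.

If $\xi$ is a line bundle, then $I\to U$ is a monomorphism, so it is an open immersion. This proves the assertion for line bundles. In particular, torsion line bundles come from the base, so $R^1f_*\mu_n=0$. It follows that $I\to U$ is a monomorphism for gerbes as well, and hence an open immersion.
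\end{proof}

In particular, the degree of a class on the fibers of a $\PP^1$--bundle is locally constant.

Let $H_0$ be a split simply connected semisimple group, for the moment over an algebraically closed field. Let $\Gr$ be its affine Grassmannian and $\Fl$ its affine flag variety. For a simple affine reflection $s$, let $\rho_s:\Fl\to\Fl_s$ be the associated $\PP^1$--bundle. Schubert varieties are the closures of Iwahori orbits in these spaces. They are normal in every characteristic \cite[Theorem 8]{Fa}, \cite[Theorem 8.4]{PR}.

For a Schubert variety $Y\subset\Fl$, the map $Y\to\rho_s(Y)$ is birational or a $\PP^1$--bundle, and
\begin{equation}\label{rat}
R\rho_{s*}\sO_Y=\sO_{\rho_s(Y)} .
\end{equation}
In degree zero this is normality, and in higher degrees it holds because $Y$ is closed in a $\PP^1$--bundle. By induction, the Demazure variety of any word, reduced or not, maps onto a Schubert variety $Y$ by a morphism $\varphi$ with $R\varphi_*\sO=\sO_Y$. The same is true for its map to $\Gr$: append a reduced word for the longest element of the finite Weyl group, so that $Y$ becomes a flag bundle over its image. Demazure varieties are iterated $\PP^1$--bundles. So Schubert varieties satisfy the conditions imposed on the fibers in Lemma \ref{lem:rigid}.

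\begin{lemma}\label{lem:schubert}
A class $\xi$ on a Schubert variety $Y$ in $\Fl$ or $\Gr$ is zero if it vanishes on all Schubert curves in $Y$.
\end{lemma}

\begin{proof}
The flag bundle $\Fl\to\Gr$ is acyclic by Lemma \ref{lem:rigid}, and it maps Schubert curves to points or Schubert curves. So we may assume that $Y=Y_w\subset\Fl$. We use induction on the length of $w$, the case of a point being clear.

Write $w=vs$ with $v<w$. Then $Y_w\to Y':=\rho_s(Y_w)$ is a $\PP^1$--bundle, and one of its fibers is a Schubert curve. By Lemma \ref{lem:rigid}, $\xi$ comes from a class $\xi'$ on $Y'$. Let $\rho:Y_v\to Y'$ be the restriction of $\rho_s$. By induction $\rho^*\xi'=0$, so it suffices to show that $\rho^*$ is injective on classes.

By \eqref{rat} we have $\rho_*\G_m=\G_m$ on the small \'etale site, which settles the case of line bundles. Next, for a scheme proper over a noetherian local ring, with fibers of dimension at most one and with $H^1(\sO)=0$, a line bundle of degree zero on all curves in the closed fiber is trivial \cite[Theorem 12.1]{Li}. So the \'etale sheaf $R^1\rho_*\G_m$ has torsionfree stalks. The flat cohomology of $\mu_n$ is the \'etale cohomology of the complex $C=[\G_m\stackrel{n}{\to}\G_m]$ in degrees $0,1$. By what we have shown, the cone of $C\to R\rho_*C$ lies in degrees $\geq2$. Hence $\rho^*$ is injective on $H^2(-,\mu_n)$.
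\end{proof}

Now take $H_0$ over $\Z$. Let $\A^m=\Spec\Z[x_1,\dots,x_m]$ and $P=\prod(t-x_i)$. The Beilinson--Drinfeld Grassmannian $\Gr^{(m)}\to\A^m$ parametrizes $H_0$--bundles on the affine line trivialized away from $P=0$. It is ind--projective. A geometric fiber is the affine Grassmannian of $H_0^e$, where $e$ is the number of distinct $x_i$. The next two lemmas adapt the proof in \cite{Fa}, \cite{PR} that $\Gr$ is reduced.

\begin{lemma}\label{lem:affine}
Let $A$ be an Artin local ring with algebraically closed residue field. Every $A$--point of $\Gr^{(m)}$ factors through a morphism $\A^M\times\A^m\to\Gr^{(m)}$ over $\A^m$.
\end{lemma}

\begin{proof}
Let $R$ be obtained from the $P$--adic completion of $A[t]$ by inverting $P$. The point is represented by an element of $H_0(R)$. The ring $R$ is a finite product of local rings and $H_0$ is simply connected, so this element is a finite product of root elements $u_{\alpha_j}(f_j)$. Write $f_j=\sum_{i\geq-N}f_{ji}P^i$, with $f_{ji}\in A[t]$ of degree less than $m$. Replacing the coefficients of the $f_{ji}$ by indeterminates gives a morphism to $\Gr^{(m)}$ from an infinite dimensional affine space over $\A^m$. It depends on finitely many coordinates, because $\Gr^{(m)}$ is of ind--finite type.
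\end{proof}

\begin{lemma}\label{lem:exhaust}
The sheaf $\Gr^{(m)}$ is a directed union of closed subschemes which are flat and projective over $\A^m$, contain the unit section, and have Schubert varieties as geometric fibers.
\end{lemma}

\begin{proof}
We first make a general observation. Let $\varphi:W\to W'$ be a morphism of projective schemes over a noetherian base, with $W$ flat. Suppose that on each geometric fiber $R\varphi_{b*}\sO=\sO_{Y_b}$, where $Y_b$ is the reduced image. By cohomology and base change, $\varphi_*\sO$ is flat and commutes with base change. By Nakayama's lemma it is a quotient of $\sO_{W'}$. So the schematic image of $\varphi$ is flat, with geometric fibers $Y_b$.

Applied to Demazure schemes over $\Z$, this gives flat Schubert schemes $\Gr^{\leq\lambda}$ over $\Z$ for dominant $\lambda\in\wL$. They are stable under the positive loop group, since this holds over $\Q$. Form the twisted product of $\Gr^{\leq\lambda_1},\dots,\Gr^{\leq\lambda_m}$, which parametrizes successive modifications at $x_1,\dots,x_m$. It is flat and projective over $\A^m$, and it maps to $\Gr^{(m)}$. Each of its geometric fibers receives a map from the Demazure variety of a concatenated word. This map satisfies $R\varphi_*\sO=\sO$, as it is a composite of flat base changes of Demazure resolutions. Since the same holds for the map from that Demazure variety onto its image in the Grassmannian, the observation applies again.

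We obtain flat closed subschemes $Y_{\underline\lambda}\subset\Gr^{(m)}$ whose geometric fibers are Schubert varieties. They are the closures of their generic fibers $\prod\Gr^{\leq\lambda_i}$. So they contain the unit section and form a directed family. Any morphism $\A^M\times\A^m\to\Gr^{(m)}$ over $\A^m$ factors through one of them, because its generic point does. By Lemma \ref{lem:affine} and a faithfully flat extension, every Artin local point factors through one of them.

Let $W\subset\Gr^{(m)}$ be closed of finite type, and let $I_{\underline\lambda}\subset\sO_W$ be the ideal of $W\cap Y_{\underline\lambda}$. Choose $\underline\lambda$ so that the support of $I_{\underline\lambda}$ is minimal. Suppose that this support has a generic point $y$. The stalk $I_{\underline\lambda,y}$ has finite length, so it injects into $\sO_{W,y}/\mathfrak m_y^N$ for some $N$. This Artin point lies in some $Y_{\underline\lambda'}\supset Y_{\underline\lambda}$, and then $I_{\underline\lambda',y}=0$. This contradicts minimality. Hence $W\subset Y_{\underline\lambda}$.
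\end{proof}

\section{Bundles for a simply connected group}\label{sec4}

In this section $S$ is any scheme, and $H$ is a simply connected semisimple group scheme over $X$ having a Borel subgroup $B_H$ and a maximal torus $\wT\subset B_H$. Both $\wT$ and $\wT/\mu$ are Weil restrictions of $\G_m$ from the Dynkin scheme, which is finite \'etale over $X$ \cite[XXIV, \S3]{SGA3}.

For an $S$--scheme $U$ and a relative effective divisor $D\subset X_U$, let $\Gr_D\to U$ parametrize $H$--bundles trivialized away from $D$. Locally on $U$, it is a base change of some $\Gr^{(m)}$. Indeed, locally $D$ is a sum of sections, the triple $(H,B_H,\wT)$ splits on the completion along $D$, and there is an \'etale function near $D$ which embeds $D$ in $\A^1_U$. By Beauville--Laszlo gluing, $\Gr_D$ depends only on the completion.

A geometric point of $\Delta$ is a point $y$ of $X$ together with a simple factor of $H_y$. The corresponding factor of $\Gr_y$ contains exactly one Schubert curve for the Iwahori subgroup defined by $B_H$. These curves form a $\PP^1$--bundle over $\Delta$, which maps to $\Bun_H$. The degree on them of a class on $\Bun_H$ is a locally constant function on $\Delta$. It is thus a section of $Q$ or of $Q/n$, which we call the \emph{level} of the class. Lemmas \ref{lem:colim}, \ref{lem:rigid}, \ref{lem:schubert} and \ref{lem:exhaust} give the following.

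\begin{corollary}\label{cor:gr}
The morphism $\Gr_D\to U$ is acyclic, and the pullback to $\Gr_D$ of a class of level zero comes from $U$.
\end{corollary}

Let $\sK_H$ be the sheaf associated with $U\mapsto\varinjlim_D H(X_U\setminus D)$. Note that any closed subset of $X_U$ containing no fiber lies, locally on $U$, in a relative divisor.

\begin{lemma}\label{lem:contract}
The morphism $\sK_H\to S$ is acyclic.
\end{lemma}

\begin{proof}
We work near a point $s\in S$. Let $R$ be the local ring of $X$ at the generic point of $X_s$. The big cell $\Omega\subset H_R$ is open in an affine space over $R$, and the residue field of $R$ is infinite. So $\Omega(R)$ is dense in the closed fiber of $H_R$, and finitely many translates $\omega^{-1}\Omega$, with $\omega\in\Omega(R)$, cover this fiber. They cover $H_R$, being preimages of open subsets of the proper scheme $H/B_H$. All of them contain the identity.

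Spread this out to an open subset $X^\circ\subset X$. After localizing on $S$, there is a section $x$ of $X^\circ$, and there is a function $z$ on $X\setminus x$ which has a pole at $x$ in every fiber. Let $V$ be an intersection of some of the translates. We can regard $V$ as an open subset of $\A^N\times X^\circ$ containing the zero section. Let $\sK_V\subset\sK_H$ be the subsheaf of those sections which map the generic point of every fiber into $V$. The sheaves $\sK_V$ for the translates cover $\sK_H$, and $\sK_{V\cap V'}=\sK_V\cap\sK_{V'}$. So by Lemma \ref{lem:colim} it suffices to treat $\sK_V$.

A section $f$ of $\sK_V$ is an $N$--tuple of rational functions. Let $\sK_{V,M}$ be the subsheaf on which these have poles of order less than $M$ at $x$ in every geometric fiber. The increasing union of these subsheaves is $\sK_V$, so it suffices to treat $\sK_{V,M}$. Define
$$
h:\PP^1\times\sK_{V,M}\longrightarrow\sK_{V,M},\qquad
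h([t_0:t_1],f)=\frac{t_0}{t_0+t_1z^M}\,f .
$$
The denominator is nonzero on every fiber, so the right side is a tuple of functions defined away from a relative divisor. Whether it lies in $\sK_{V,M}$ can be checked at geometric points. If $t_1=0$, it equals $f$. If $t_1\neq0$, it is regular at $x$ and vanishes there, so it lies in $V$ near $x$. Thus $h$ is well defined.

The restrictions of $h$ to $[1:0]$ and $[0:1]$ are the identity and the zero map. Every unit and every $\mu_n$--torsor on $\PP^1\times\sK_{V,M}$ comes from $\sK_{V,M}$. So these two maps act in the same way on $H^0(-,\G_m)$ and on $H^1(-,\mu_n)$, and both groups are those of $S$. The same holds after any base change.
\end{proof}

The next lemma is a form of the uniformization theorem; the argument follows \cite{He}.

\begin{lemma}\label{lem:unif}
Every $H$--bundle $E$ on $X_U$ is, locally on $U$, trivial away from a relative divisor.
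\end{lemma}

\begin{proof}
We may assume that $U=S$. Let $k$ be an algebraic closure of the residue field at a point $s$. By Steinberg's theorem \cite[8.6]{BoS}, $E_k$ is generically trivial. After shrinking $S$, it is trivial away from the fiber of a nonempty relative divisor $D$. The universal first order deformation of $E_k$ is still trivial on the affine curve $X_k\setminus D$, so it lifts to an Artin point of $\Gr_D$.

By Lemma \ref{lem:affine}, after localizing on $S$, this point factors through a morphism $\A^M_S\to\Gr_D$. The composite $\A^M_S\to\Bun_H$ is a morphism of smooth $S$--stacks which is surjective on tangent spaces at a point above $E_k$. It is therefore smooth there, and $E$ lifts to $\Gr_D$ over an \'etale neighborhood of $s$.
\end{proof}

Locally on $S$, the scheme $\Delta$ is a disjoint union of curves $\Delta_j$ with geometrically connected fibers, and $H=\prod H_j$ accordingly. Let $\sD_j$ be the inverse of the determinant of cohomology of the adjoint bundle for $H_j$. Its level is zero outside $\Delta_j$. On $\Delta_j$ its level is the Dynkin index of the adjoint representation,
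\begin{equation}\label{index}
N_j=\sum_{\alpha>0}\alpha(\beta^\vee)^2 ,
\end{equation}
where $\beta^\vee$ is a short coroot of the factor \cite{KNR}. This holds in all characteristics, since the Schubert curve and the determinant bundle are defined over $\Z$.

\begin{prop}\label{prop:sc}
Let $f:\Bun_H\to S$ be the structure morphism. Then $f_*\G_m=\G_m$, the level is an isomorphism $R^1f_*\G_m\to Q$, and the map $R^2f_*\mu_n\to R^2f_*\G_m$ is zero for every $n$.
\end{prop}

\begin{proof}
Let $\Gr^{\rm gen}$ be the sheaf associated with $U\mapsto\varinjlim_D\Gr_D(U)$. By Lemma \ref{lem:unif} it is a $\sK_H$--torsor over $\Bun_H$. So $\Gr^{\rm gen}\to\Bun_H$ is acyclic, by Lemma \ref{lem:contract}.

Let $U_i$ be the $S$--scheme of chains $D_0\leq\dots\leq D_i$ of relative effective divisors, and consider $\Gr_{D_0}\to U_i$. As $i$ varies, we get a morphism of simplicial sheaves. The divisors on any $X_U$ form a directed set, so the colimit of this morphism is $\Gr^{\rm gen}\to S$. By Corollary \ref{cor:gr} and Lemma \ref{lem:colim}, $\Gr^{\rm gen}\to S$ is acyclic, and the pullback to $\Gr^{\rm gen}$ of a class of level zero comes from $S$.

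Together these facts show that $f_*\G_m=\G_m$, and that a class of level zero on $\Bun_H$ comes from $S$. The same holds after any base change. So the level maps
$$
R^1f_*\G_m\longrightarrow Q,\qquad R^2f_*\mu_n\longrightarrow Q/n
$$
are injective.

The gerbe of $N_j$--th roots of $\sD_j$ has level zero. Hence $\sD_j$ has an $N_j$--th root locally on $S$, and the first map is surjective. Consequently every section of $R^2f_*\mu_n$ is locally the Kummer class of a line bundle, and so it maps to zero in $R^2f_*\G_m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

We first recall that $R^2c_*\G_m=0$. Indeed, the stack of trivializations of a $\G_m$--gerbe on $X_U$ is algebraic by \cite{HR}. It is smooth over $U$ because the fibers of $c$ are curves, and it surjects onto $U$ by Tsen's theorem. The same applies to finite \'etale covers of $X$.

Let $\sE=\sA_{G_\ad}$ be the $2$--stack of $\mu$--gerbes on $X$. Let $o:\Bun_{G_\ad}\to\sE$ send a bundle to the gerbe of its lifts to $H$. Since $G=(H\times Z)/\mu$, a lift of a $G_\ad$--bundle $E$ to $G$ is a trivialization of the $Z$--gerbe induced by $o(E)$. Thus
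$$
\Bun_G=\Bun_{G_\ad}\times_{\sE}\sA_G .
$$
Let $\sY\to\sE$ be any morphism, and let $f:\sX\to\sY$ be the base change of $o$. We will construct an exact sequence
\begin{equation}\label{master}
H^0(\sY,Q)\stackrel{\partial}{\longrightarrow}\Br(\sY)\longrightarrow\Br(\sX)\longrightarrow0,
\end{equation}
functorial in $\sY$.

We claim that, locally on $\sE$, the morphism $o$ is of the kind treated in Proposition \ref{prop:sc}. Twisting by a $G_\ad$--bundle only changes $o$ by a translation of $\sE$. So we may assume that $H$ is quasi--split \cite[XXIV, \S3]{SGA3}, with $\wT\subset B_H$ as in Section \ref{sec4}. Then $R^2c_*\wT=0$. Hence every $\mu$--gerbe is, locally on the base, of the form $o(E)$ for a $\wT/\mu$--bundle $E$. The fiber over $o(E)$ is $\Bun_{H_E}$, and the twist $H_E$ again has a Borel subgroup containing $\wT$. This proves the claim.

It follows that $f_*\G_m=\G_m$, and that $R^1f_*\G_m$ is locally identified with $Q$. The line bundles $\sD_j$ are defined on $\Bun_{G_\ad}$, and all these identifications agree on them. They span a subgroup of finite index, so the identifications glue. The Leray spectral sequence now gives an exact sequence
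$$
H^0(\sY,Q)\stackrel{\partial}{\longrightarrow}H^2(\sY,\G_m)\longrightarrow H^2(\sX,\G_m)'\longrightarrow H^1(\sY,Q),
$$
where the prime denotes the kernel of the map to $H^0(\sY,R^2f_*\G_m)$.

A common multiple of the $N_j$ kills the image of $\partial$, since that multiple of any section of $Q$ is the level of a product of powers of the $\sD_j$. Next, $Q$ is the direct image of $\Z$ from a finite \'etale cover of $S$, namely the Stein factorization of $\Delta$. So $H^0(\sY,Q)\to H^0(\sY,Q/n)$ is surjective for all $n$, and $H^1(\sY,Q)$ is torsionfree.

Let $\alpha\in\Br(\sX)$ be killed by $n$. It lifts to $H^2(\sX,\mu_n)$, so it lies in $H^2(\sX,\G_m)'$ by Proposition \ref{prop:sc}. Being torsion, it has zero image in $H^1(\sY,Q)$. Hence $\alpha=f^*\beta$ for some $\beta$. Finally $n\beta$ lies in the image of $\partial$, so $\beta$ is torsion. This proves \eqref{master}.

The theorem is the case $\sY=\sA_G$. If $G=H$, then $\sA_G=S$, and the trivial bundle shows that $\Br(S)\to\Br(\Bun_G)$ is injective. \qed

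\section{Proof of Theorem \ref{thm:split}}\label{sec6}

Let $F_0$ be $\sO_X(x)$, rigidified along $x$ by twisting with a line bundle from $S$. The section $x$ and the bundle $F_0$ split the Picard stack of $X$ as $B\G_m\times J\times\Z$. The complex $[\mu\to Z]$, placed in degrees $-1,0$, is quasi--isomorphic to $[\wL\to\Lambda]\otimes\G_m$. Since $R^2c_*\G_m=0$, we obtain
$$
\sA_G=\sB\times\sJ_G\times\pi_1(G),
$$
compatibly with $G\to G_\ad$. Here $\sB$ is the $2$--stack over $S$ attached to $[\mu\to Z][1]$. We have $\sB\cong B\G_m^a\times B^2\pi$ and $\sB/BZ=B^2\mu$. So $\Bun^d_G$ and $\Bun^d_G/BZ$ are the base changes of $o$ to $\sB\times\sJ_G$ and to $B^2\mu\times\sJ_G$ respectively.

Let $\sY$ be connected. For the projection $B^2\mu\times\sY\to\sY$, the direct images of $\G_m$ in degrees $0,1,2$ are $\G_m,0,\widehat\mu$, and every character defines a global class. For $B\G_m^a\times\sY\to\sY$ they are $\G_m,\Z^a,0$, and $H^1(\sY,\Z^a)$ is torsionfree. Both projections have sections. Hence
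$$
\Br(\sB\times\sJ_G)=\widehat\pi\oplus\Br(\sJ_G),\qquad
\Br(B^2\mu\times\sJ_G)=\widehat\mu\oplus\Br(\sJ_G).
$$
It remains to compute $\partial$ in \eqref{master}. By functoriality we may assume that $G$ is adjoint.

Let $\lambda\in\Lambda_\ad$ lift $d$, and put $E=\lambda_*F_0$. With $o(E)$ as base point, the relevant component of $\sE$ is the classifying stack of $\Bun_\mu=B\mu\times\Gamma_\ad$, and $\Bun^d_G$ is the quotient of $\Bun_{H_E}$ by $\Bun_\mu$. By Proposition \ref{prop:sc} there is a unique line bundle $L_q$ of level $q$ on $\Bun_{H_E}$ rigidified at the trivial bundle. Its pullback by the action is $N\boxtimes L_q$, where $N$ is a multiplicative line bundle on $\Bun_\mu$. The class $\partial q$ is the obstruction to descending $L_q$. Up to a sign independent of $q$, it is therefore obtained by delooping $N:\Bun_\mu\to B\G_m$.

As in \cite{BLS}, we compute on the maximal torus. The morphism
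$$
B\wT\times(\wL\otimes J)=\Bun^0_{\wT}\longrightarrow\Bun_{H_E}
$$
is $\Bun_\mu$--equivariant. We claim that, up to a line bundle from $S$, the pullback of $L_q$ is
\begin{equation}\label{torus}
(-b_q(\lambda,-))\boxtimes M_q ,
\end{equation}
where a weight is regarded as a line bundle on $B\wT$.

First let $q=\sum\alpha^2$, summed over the positive roots of the $j$--th factor. By \eqref{index}, $L_q$ is $\sD_j$. For a line bundle $F$ on the curve, we have
$$
\det Rc_*F\otimes\det Rc_*F^{-1}\cong\langle F,F\rangle\otimes(\det Rc_*\sO)^{2}.
$$
Let $F_\alpha$ be the line bundle associated with the universal $\wT$--bundle by the root $\alpha$. Apply the formula to $F=F_\alpha\otimes F_0^{\alpha(\lambda)}$. Up to a line bundle from $S$, the pullback of $\sD_j$ is
$$
\bigotimes_{\alpha>0}\langle F_\alpha,F_\alpha\rangle^{-1}\otimes(x^*F_\alpha)^{-2\alpha(\lambda)} .
$$
This is \eqref{torus}.

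These forms $q$ span a subgroup of finite index in $Q$. So for arbitrary $q$, the pullback of $L_q$ differs from \eqref{torus} by a torsion section of the dual of $\wL\otimes J$. This section is functorial in $(X,x)$, so it is defined over the moduli stack $\mathcal M_{g,1}$, which is smooth over $\Z$. It vanishes over $\mathbb C$, because the monodromy group ${\rm Sp}(2g,\Z)$ has no nonzero invariants in $(\Q/\Z)^{2g}$. Hence it vanishes everywhere, and the claim follows.

By \eqref{torus}, the restriction of $N$ to $B\mu$ is the character $-\chi_{q,d}$, and its restriction to $\Gamma_\ad$ is the theta group of $M_q$. Thus $\partial q=\pm(-\chi_{q,d},\theta_q)$. Replacing the identification of the first summand by its negative gives the two formulas.

Over an algebraically closed field, the moduli space of regularly stable bundles is an open substack of $\Bun^d_G/BZ$. For $g\geq4$ its complement has codimension at least two, in every characteristic \cite[Theorem 2.5 and \S6]{BHf2}. The last assertion follows from Lemma \ref{lem:purity}. \qed

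\section{Proof of Theorem \ref{thm:pgl}}\label{sec7}

\begin{proof}[Proof of (i)]
For $G=\PGL(r)$ we have $\pi=\mu_r$ and $\sJ_G=BJ[r]$. The group $Q$ is generated by $q=\frac12\sum y_i^2$ on $\wL=\{y\in\Z^r\mid\sum y_i=0\}$. Taking $\lambda=(d,0,\dots,0)$ gives $\chi_{q,d}=d$. The projection to $B^2\mu_r$ is restriction to $x$, which identifies the generator of $\Z/r$. We also have
$$
H^2(BJ[r],\G_m)=H^2(S,\G_m)\oplus\Heis(J[r]).
$$
The second summand is torsion: the $r$--th multiple of an extension is commutative, and commutative extensions are killed by $r$. So the formula follows from Theorem \ref{thm:split}, with $\theta=\theta_q$.

Let $\Theta$ be the inverse of the determinant of cohomology on $J$; it defines the principal polarization. Then $M_q$ is the restriction of $\Theta^{\boxtimes r}$ to $\wL\otimes J\subset J^r$. The isogeny $(\wL\otimes J)\times J\to J^r$, which is the diagonal on the second factor, has kernel $J[r]$. It pulls $\Theta^{\boxtimes r}$ back to $M_q\boxtimes\Theta^r$. So the commutator of $\theta$ is inverse to that of $\Theta^r$, which is the Weil pairing \cite[\S23]{Mu}.
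\end{proof}

\begin{proof}[Proof of (ii)]
Over $k$, commutative extensions of a finite group scheme by $\G_m$ split. So an element of $\Heis(J[r])$ is determined by its commutator. Hence this group is killed by $r$, and $\theta$ has order exactly $r$. Therefore $\theta$ generates a direct summand, and the quotient in (i) is isomorphic to $\Heis(J[r])$.

We now show that $\Heis(\Gamma)\cong H^2(A,\mu_r)$ for every abelian variety $A$, where $\Gamma=A[r]$. We use two facts from \cite[Lemma 3.1, Theorem 1.3, Proposition 1.5]{Sk}, valid in all characteristics. First, $[r]^*$ acts on $H^2(A,\mu_r)$ as $r^2$, hence as zero. Second, a class in $H^2(A\times A,\mu_r)$ which vanishes on both axes is a cup product of the two torsors $[r]:A\to A$ under a pairing on $\Gamma$. In particular it comes from $B(\Gamma\times\Gamma)$.

The torsor $[r]$ defines a morphism $A\to B\Gamma$ with fiber $A$. By the first fact, its Leray spectral sequence gives an exact sequence
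\begin{equation}\label{abel}
0\longrightarrow\Gamma^D(k)\longrightarrow H^2(B\Gamma,\mu_r)\longrightarrow H^2(A,\mu_r)\stackrel{\epsilon}{\longrightarrow}\Hom(\Gamma,\Gamma^D).
\end{equation}
We regard $\epsilon(\xi)$ as a pairing on $\Gamma$; it is functorial in $A$. By the second fact, $\epsilon$ kills the class $({\rm pr}_1+{\rm pr}_2)^*\xi-{\rm pr}_1^*\xi-{\rm pr}_2^*\xi$ on $A\times A$. Evaluating on the points $(u,0)$ and $(0,v)$ gives $\epsilon(\xi)(u,v)=1$. Thus $\epsilon=0$.

The Kummer sequence on $B\Gamma$ reads
$$
0\longrightarrow\Gamma^D(k)\longrightarrow H^2(B\Gamma,\mu_r)\longrightarrow\Heis(\Gamma)\longrightarrow0 .
$$
Its first term dies in $H^2(A,\mu_r)$, because $\Pic^0(A)$ is divisible. It has the same finite order as the first term of \eqref{abel}. So the two subgroups coincide, and so do the quotients.
\end{proof}

\begin{proof}[Proof of (iii)]
We must compute $\Heis(J[p^m])$. Restriction to the factors and the commutator between them give
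\begin{equation}\label{prod}
\Heis(\Gamma_1\times\Gamma_2)=\Heis(\Gamma_1)\oplus\Heis(\Gamma_2)\oplus\Hom(\Gamma_1,\Gamma_2^D).
\end{equation}
Write $J[p^m]=(\Z/p^m)^\sigma\times\mu_{p^m}^\sigma\times\Gamma_0$, where $\Gamma_0$ and its dual are connected. The only nontrivial pairings involving either of the first two factors are those between the two. Hence
$$
\Heis(J[p^m])=(\Z/p^m)^{\sigma^2}\oplus\Heis(\Gamma_0).
$$
If $\sigma=g$, then $\Gamma_0=0$. If $\sigma=g-1$, then $\Gamma_0\cong E[p^m]$ for a supersingular elliptic curve $E$, and $\Heis(\Gamma_0)\cong H^2(E,\mu_{p^m})=\Z/p^m$.

Let $\sigma\leq g-2$. The group $\Gamma_0$ surjects onto $\Gamma_0[p]$. The quotients of $\Gamma_0[p]$ by the kernels of Frobenius and Verschiebung both have order $p^{g-\sigma}\geq p^2$. The first is killed by Verschiebung, so it is a product of groups $\alpha_{p^i}$. The second is killed by Frobenius, so it is a product of groups $\alpha_{p^i}^D$. It follows that there are surjections
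$$
u:\Gamma_0\longrightarrow K,\qquad v:\Gamma_0\longrightarrow K^D
$$
with different kernels, where $K=\alpha_p$ or $\alpha_{p^2}$. Indeed, if one of the products has at least two factors, take $K=\alpha_p$. Otherwise take $K=\alpha_{p^2}$, which is not isomorphic to its dual.

The field $k$ acts on $K\subset\G_a$. For $t\in k$, consider the pairing $(y,y')\mapsto\langle t\,u(y),v(y')\rangle$ given by Cartier duality. For $t\neq0$ its left and right kernels are $\ker u$ and $\ker v$, so it is not symmetric. The central extension having this pairing as cocycle is then not commutative. We obtain an injective homomorphism $k\to\Heis(\Gamma_0)$.
\end{proof}

\begin{corollary}\label{cor:fin}
Let $G$ be a semisimple group over an algebraically closed field of characteristic $p$. Then $\Br(\Bun^d_G)$ is finite if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p$ does not divide the order of $\pi_1(G)$;
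\item[(b)] $\sigma=g$;
\item[(c)] $\sigma=g-1$ and the $p$--primary part of $\pi_1(G)$ is cyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:split}, the group is finite if and only if $\Heis(\prod J[n_i])$ is finite, where $\pi_1(G)\cong\bigoplus\Z/n_i$. For $a,b\geq1$, the group $\Hom(J[p^a],J[p^b])$ is finite if $\sigma=g$. Otherwise it contains infinitely many maps factoring through $\alpha_p$. Now use \eqref{prod} and part (iii).
\end{proof}

We finish with the case left out of Proposition \ref{prop:open}(i).

\begin{prop}\label{prop:22}
Let $g=2$, over an algebraically closed field of characteristic zero. Then $\Br(\sN(2)_0)\cong(\Z/2)^{10}$, whereas $\Br(\Bun^0_{\PGL(2)})\cong(\Z/2)^6$.
\end{prop}

\begin{proof}
The second statement is Theorem \ref{thm:pgl}(ii). Put $\Gamma=J[2]$. By \cite{NR}, we have $\sN(2)_0=[(\PP^3\setminus K)/\Gamma]$, where $K=J/\pm1$ is the Kummer quartic. In suitable coordinates $\Gamma$ acts through the Heisenberg group generated by even sign changes and double transpositions, and this group fixes an equation $\kappa$ of $K$ \cite[\S10.3]{BL}. So the function $\phi=\kappa/(\sum z_i^2)^2$ is $\Gamma$--invariant.

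Let $K^\circ$ be the smooth locus of $K$. There is a residue sequence
$$
0\longrightarrow\Br([\PP^3/\Gamma])\longrightarrow\Br(\sN(2)_0)\longrightarrow H^1([K^\circ/\Gamma],\Q/\Z).
$$
The first group is $H^2(\Gamma,k^*)$ modulo the nonzero Heisenberg class, so it is $(\Z/2)^5$. Multiplication by two identifies $[K^\circ/\Gamma]$ with $[(J\setminus\{0\})/\pm1]$, whose fundamental group is $\widehat\Z^4\rtimes\{\pm1\}$. So the last group is also $(\Z/2)^5$, and $\Br(\sN(2)_0)$ has order at most $2^{10}$.

For $\chi\in\widehat\Gamma$, the quaternion class $(\chi,\phi)$ is unramified away from $K$, and its residue along $K$ is $\chi$. These residues are distinct because $K^\circ$ is connected. Together with $\Br([\PP^3/\Gamma])$, these classes generate a subgroup $(\Z/2)^9$, all of whose elements vanish on $\PP^3\setminus K$. The class of the universal projective bundle at a point of $X$ is killed by two. It does not vanish on $\PP^3\setminus K$, because there is no Poincar\'e bundle \cite{Ra}. It supplies the tenth generator.
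\end{proof}

\end{document}
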